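\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Mbar}{\overline{\mathrm{M}}}
\newcommand{\bb}{\mathrm{bb}}
\newcommand{\tor}{\mathrm{tor}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{Im}

\title[]{Hassett spaces and toroidal compactifications of Deligne--Mostow ball quotients: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gallardo, Kerr, and Schaffler proved that the toroidal compactification of an arithmetic Deligne--Mostow ball quotient is a moduli space of weighted stable rational curves, divided by a symmetric group. We give a short proof which treats all weights at once. The period map extends by the maximum principle, and the extension is an isomorphism by Zariski's Main Theorem. The proof also covers the non-arithmetic Deligne--Mostow ball quotients.
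\end{abstract}

\maketitle

\section{Introduction}

A moduli space which is also a locally symmetric variety can be compactified by adding degenerate objects, or by the toroidal construction of \cite{AMRT10}. Whether the results agree is a delicate question even for points in the line, where the Kirwan blow-up often fails to be toroidal once the points are unordered \cite{HM25}. For the ball quotients of Deligne and Mostow, Gallardo, Kerr, and Schaffler \cite{GKS21} showed that the correct geometric model comes from Hassett's weighted stable curves. In this paper we deduce their theorem directly from the definitions of the two compactifications.

\subsection{Deligne--Mostow ball quotients and Hassett spaces}

Let $n\geq5$, and let $\w=(w_1,\ldots,w_n)$ be rational numbers in $(0,1)$ with sum $2$. Let the symmetric group $S_m$ permute a set $S$ of $m\geq0$ labels of equal weight. We assume Mostow's condition $\Sigma$INT: if $i\neq j$ and $w_i+w_j<1$, then $(1-w_i-w_j)^{-1}$ lies in $\frac12\Z$ when $i,j\in S$, and in $\Z$ otherwise. By \cite{DM86,Mos86}, the period map then identifies $\big((\PP^1)^n/\!/_{\w}\SL_2\big)/S_m$ with the Baily--Borel compactification of a ball quotient $\Gamma_{\w}\backslash\B_{n-3}$. Write $\Mbar_{0,\w+\epsilon}$ for Hassett's moduli space \cite{Has03} with weights $w_i+\epsilon$, where $\epsilon>0$ is a small rational number.

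\begin{theorem}\label{maintheorem}
The Deligne--Mostow isomorphism lifts to an isomorphism $\overline{\Phi}_{\w}$ from $\Mbar_{0,\w+\epsilon}/S_m$ to the toroidal compactification. That is, there is a commutative diagram
\[
\begin{tikzcd}
\Mbar_{0,\w+\epsilon}/S_m \arrow[r,"\overline{\Phi}_{\w}","\cong"'] \arrow[d]
& \overline{\Gamma_{\w}\backslash\B_{n-3}}^{\tor} \arrow[d,"\varphi"]\\
\big((\PP^1)^n/\!/_{\w}\SL_2\big)/S_m \arrow[r,"\cong"']
& \overline{\Gamma_{\w}\backslash\B_{n-3}}^{\bb}.
\end{tikzcd}
\]
\end{theorem}

All the cases in \cite[Tables 2 and 3]{GKS21} satisfy $\Sigma$INT, and for them this is \cite[Theorem 1.1]{GKS21}.

The proof rests on one observation. Near a reducible curve, Hassett's space has coordinates $(v,t)$ in which $t$ smooths the node and the collisions of marked points depend only on $v$. So for general $v$, the whole punctured $t$-disc lies in $\mathrm{M}_{0,n}$. After taking a root of $t$, the period map on this disc becomes a holomorphic map to $\C^{n-3}$ in the toroidal coordinates. The maximum principle bounds these maps uniformly in $v$, and hence the period map extends. The extension is finite because the divisors over the cusps are products of projective spaces.

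\subsection{Comparison with earlier work}

The proof in \cite{GKS21} has three stages. For the weights $(\frac14)^8$ and $(\frac16)^{12}$, the period map is first extended to $\Mbar_{0,n}$, using a neat cover and a theorem of Hacon and McKernan on rational curves. This yields an isomorphism in codimension one. Next, relative ampleness is proved on both sides, using Luna's slice theorem and a theorem of G.~and L.~F.~Di Cerbo, and this yields a global isomorphism. Finally, the other weights are reached through Doran's embeddings of ball quotients and the functoriality of toroidal compactifications. We use none of these tools. Apart from textbook facts, our inputs are the constructions of the spaces and maps in the statement, which we recall in \S\S\ref{sec:ball}--\ref{sec:Hassett}.

The plan of extending the period map to a morphism, and then showing that this morphism is an isomorphism, is not new. Hulek and Maeda \cite{HM25} follow it for Kirwan blow-ups whose boundary has normal crossings up to finite quotients, in work that builds on \cite[Theorem 1.1]{GKS21}. Kim \cite{Kim26} follows it to reprove that Naruki's compactification of the moduli of marked cubic surfaces is toroidal, and credits the technique to Casalaina-Martin, Grushevsky, Hulek, and Laza. Both obtain the morphism from Borel's extension theorem \cite{Bor72}, which requires normal crossings. That hypothesis fails on Hassett's space already for the weights $(\frac14)^8$, since three points may collide.

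Our contribution is to see that the product structure above is enough (Lemma~\ref{extension}). The device in the proof of that lemma, controlling a family of discs by their boundary circles, is classical. It goes back to Hartogs, and related arguments appear in the theory of the big Picard theorem \cite{Kwa69}.

\subsection{Non-arithmetic ball quotients}

Yu and Zheng \cite[\S8]{YZ24} point out that comparisons of this kind were not known for the non-compact, non-arithmetic Deligne--Mostow ball quotients. Theorem~\ref{maintheorem} includes these. For example, take the non-arithmetic lattice of \cite{DM86} with $\w=\frac1{12}(7,5,3,3,3,3)$ and $S_m$ trivial. Its toroidal compactification is the smooth threefold $\Mbar_{0,\w+\epsilon}$, and the boundary is one copy of $\PP^2$.

\section{Hassett spaces as toroidal compactifications}

In \S\ref{sec:ball} and \S\ref{sec:DM} we recall the toroidal compactification and the Deligne--Mostow isomorphism. In \S\ref{sec:Hassett} we write down coordinates on Hassett's space. Theorem~\ref{maintheorem} is proved in \S\ref{sec:proof}, using the extension criterion of Section~\ref{sec:extension}.

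\subsection{Preliminaries on compactifications of ball quotients}\label{sec:ball}

Let $\B$ be the complex ball of dimension $d\geq2$, let $\Gamma\subseteq\Aut(\B)$ be a lattice, possibly with torsion, and put $X=\Gamma\backslash\B$. The Baily--Borel compactification $X^{\bb}$ adds finitely many points to $X$, the cusps. Both $X^{\bb}$ and the toroidal compactification $X^{\tor}$ are normal projective varieties, and the identity of $X$ extends to a morphism $\varphi\colon X^{\tor}\to X^{\bb}$. For arithmetic $\Gamma$, see \cite[Chapters III and IV]{AMRT10}. For general $\Gamma$, one applies \cite{Mok12} to a suitable normal subgroup of finite index and takes the finite quotient; see \cite[Appendix A]{Den22}.

Here is the construction of $X^{\tor}$ over a cusp $c$. Write
\[
\B=\{(\tau,z)\in\C\times\C^{d-1} : \im\tau>\|z\|^2\},
\]
with $c$ represented by the point at infinity, and let $\Gamma_c$ be the stabilizer of this point. The translations $(\tau,z)\mapsto(\tau+b,z)$ in $\Gamma$ form an infinite cyclic normal subgroup $Z$ of $\Gamma_c$. We scale the coordinates so that $b$ runs through $\Z$. For $R\gg0$, the horoball $H=\{\im\tau>\|z\|^2+R\}$ is preserved by $\Gamma_c$, and is disjoint from $\gamma H$ for all $\gamma\in\Gamma\setminus\Gamma_c$. Put
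\[
\theta(\tau,z)=(e^{2\pi\ii\tau},z),\qquad
\Omega=\{(q,z)\in\C\times\C^{d-1} : |q|<e^{-2\pi(\|z\|^2+R)}\}.
\]
The map $\theta\colon\B\to\C^d$ satisfies $\theta^{-1}(\Omega)=H$, and it identifies $Z\backslash H$ with $\Omega\setminus\{q=0\}$. The action of $\Lambda=\Gamma_c/Z$ extends to a properly discontinuous action on $\Omega$. The variety $X^{\tor}$ is obtained by gluing $\Lambda\backslash\Omega$ to $X$ along $\Gamma_c\backslash H$, for each cusp. Thus we have an open holomorphic map
\[
\kappa\colon\Omega\to X^{\tor}
\]
such that $\kappa\circ\theta$ is the projection $H\to X$. The fiber $\varphi^{-1}(c)=\kappa(\{q=0\})$ has dimension $d-1$.

\subsection{The Deligne--Mostow isomorphism}\label{sec:DM}

For a set $A$ of labels, put $w(A)=\sum_{i\in A}w_i$. A configuration in $(\PP^1)^n$ is stable (respectively, semistable) if $w(A)<1$ (respectively, $w(A)\leq1$) whenever the points labeled by $A$ coincide. Let $Q=(\PP^1)^n/\!/_{\w}\SL_2$, with stable locus $Q^s$. The complement $Q\setminus Q^s$ has one point $c_{I,J}$ for each unordered partition $\{1,\ldots,n\}=I\sqcup J$ with $w(I)=w(J)=1$. This point is the image of every semistable configuration in which the points labeled by $I$ coincide.

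\begin{theorem}[\cite{DM86,Mos86}; see also \cite{Loo07}]\label{DM}
Assume $\Sigma$\textup{INT}. There are a lattice $\Gamma=\Gamma_{\w}\subseteq\Aut(\B_{n-3})$, with quotient $X=\Gamma\backslash\B_{n-3}$, and an isomorphism $Q/S_m\cong X^{\bb}$ carrying $Q^s/S_m$ onto $X$. The resulting map $\mathrm{M}_{0,n}\to X$ is the period map. In particular, it is induced by a holomorphic map from the universal cover of $\mathrm{M}_{0,n}$ to $\B_{n-3}$ which is equivariant for the monodromy homomorphism $\pi_1(\mathrm{M}_{0,n})\to\Gamma$.
\end{theorem}

\subsection{Coordinates for weighted stable rational curves}\label{sec:Hassett}

Take $\epsilon$ so small that $w(A)<1$ implies $w(A)+n\epsilon<1$. Consider a nodal tree of projective lines with smooth marked points $p_1,\ldots,p_n$, and give $p_i$ the weight $w_i+\epsilon$. The curve is \emph{stable} if coinciding points have total weight at most $1$, and if on each component the number of nodes plus the total weight exceeds $2$.

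By \cite[Theorem 2.1]{Has03}, stable curves have a smooth projective fine moduli space $\Mbar=\Mbar_{0,\w+\epsilon}$, in which $\mathrm{M}_{0,n}$ is open and dense. By \cite[\S8]{Has03}, there is a birational morphism $\pi\colon\Mbar\to Q$ sending an irreducible curve to the class of its configuration of points. It is $S_m$-equivariant, and it induces the left vertical arrow in Theorem~\ref{maintheorem}. The following description is standard (compare \cite{KM11}), and we include its proof.

\begin{lemma}\label{charts}
The following hold.
\begin{enumerate}
\item The locus of irreducible curves is $\pi^{-1}(Q^s)$, and it maps bijectively onto $Q^s$. The remaining fibers are $E_{I,J}:=\pi^{-1}(c_{I,J})\cong\PP^{|I|-2}\times\PP^{|J|-2}$.
\item Each point of $E_{I,J}$ has a neighborhood isomorphic to a Zariski open set $U\subseteq\C^{n-4}\times\C$, with coordinates $(v,t)$, in which the reducible curves form the locus $t=0$ and
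\[
U\cap\mathrm{M}_{0,n}=\{(v,t)\in U : t\neq0,\ v\notin\mathcal{A}\}
\]
for a finite union $\mathcal{A}\subseteq\C^{n-4}$ of affine hyperplanes.
\end{enumerate}
\end{lemma}

\begin{proof}
By the choice of $\epsilon$, an irreducible curve is stable exactly when its configuration is stable. On a reducible stable curve, the labels $A$ on an end component satisfy $w(A)\geq1$. So there are exactly two ends, their labels form a partition $I\sqcup J$ with $w(I)=w(J)=1$, and the curve is a chain. An inner component would have two nodes and no marked points, so there is none.

Put the node at $\infty$ on both components. Stability now says that neither $(p_i)_{i\in I}\in\C^I$ nor $(p_j)_{j\in J}\in\C^J$ is a constant tuple. Dividing by affine transformations, we see that the curves of type $I\sqcup J$ correspond to the points of
\begin{equation}\label{product}
\PP(\C^I/\C)\times\PP(\C^J/\C)\cong\PP^{|I|-2}\times\PP^{|J|-2}.
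\end{equation}

Fix one such curve. Renumber so that $1,2\in I$ and $3,4\in J$, with $p_1\neq p_2$ and $p_3\neq p_4$. Put $a_1=a_3=0$, $a_2=a_4=1$, $v=(a_5,\ldots,a_n)$, and
\[
U=\{(v,t) : ta_ia_j\neq1\text{ for all }i\in I,\ j\in J\}.
\]
Over $U$, take the family of curves $\{x_0y_0=tx_1y_1\}\subseteq\PP^1\times\PP^1$ with marked points
\[
p_i=([1:a_i],[ta_i:1])\quad(i\in I),\qquad p_j=([ta_j:1],[1:a_j])\quad(j\in J).
\]
The curve is reducible exactly when $t=0$. We have $p_k=p_l$ exactly when $k$ and $l$ lie in the same part and $a_k=a_l$. For $k\neq l$, these equations define the hyperplanes of $\mathcal{A}$. A set of coinciding points is labeled by a proper subset of $I$ or of $J$, so all members of the family are stable.

The classifying morphism $U\to\Mbar$ is injective. Indeed, for $t=0$ the parameter $v$ is an affine chart of \eqref{product}, which contains the fixed curve. For $t\neq0$, the coordinate $y_0/y_1$ identifies the curve with $\PP^1$ and the marked points with
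\begin{equation}\label{configuration}
p_i=ta_i\quad(i\in I),\qquad p_j=1/a_j\quad(j\in J).
\end{equation}
Here $(p_1,p_2,p_3,p_4)=(0,t,\infty,1)$, so the isomorphism class determines $t$ and $v$. An injective morphism between smooth complex varieties of the same dimension is an open embedding. This gives the chart in (2), and shows that the curves of type $I\sqcup J$ form a subvariety isomorphic to \eqref{product}.

Finally, as $t\to0$ the configuration \eqref{configuration} tends to a semistable one in which the points labeled by $I$ coincide. Hence $\pi(v,0)=c_{I,J}$, which completes the proof.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{maintheorem}]
Let $\psi$ be the composition $\Mbar\to Q\to Q/S_m\cong X^{\bb}$. On the locus of irreducible curves, $\psi$ restricts to a morphism $F$ with image $X\subseteq X^{\tor}$ and with finite fibers.

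\smallskip
\textbf{Step 1: $F$ extends to $\Mbar$.} Let $(v_0,0)$ be a reducible curve, in a chart $U$ from Lemma~\ref{charts}. After rescaling $t$, the chart contains $V\times\Delta$, where $V$ is an open neighborhood of $v_0$ and $\Delta$ is the unit disc. We check the two hypotheses of Lemma~\ref{extension} for $F$ on $V\times\Delta^*$, where $\Delta^*=\Delta\setminus\{0\}$.

For $v$ in the dense set $V\setminus\mathcal{A}$, the punctured disc $\{v\}\times\Delta^*$ lies in $\mathrm{M}_{0,n}$. So $F(v,\cdot)$ is liftable by Theorem~\ref{DM}. Next, $t\mapsto F(v_0,t)$ is a rational map from a line to the projective variety $X^{\tor}$, so it has a limit as $t\to0$. This limit lies over the cusp $\psi(v_0,0)$.

Thus $F$ extends holomorphically near every reducible curve. The local extensions agree by density, and by GAGA they define a morphism $F\colon\Mbar\to X^{\tor}$. Again by density, $F$ is $S_m$-invariant and $\varphi\circ F=\psi$. Its image is closed and contains $X$, so $F$ is surjective.

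\smallskip
\textbf{Step 2: $F$ is finite.} It suffices to show that $F$ contracts no curve in $E=E_{I,J}$. Let $c$ be the cusp $\psi(E)$, and let $D=\varphi^{-1}(c)$. Then $F^{-1}(D)=\psi^{-1}(c)$ is the union of the $S_m$-translates of $E$, which all have the same image. Hence $F(E)=D$, and
\[
\dim F(E)=n-4=\dim E.
\]
Let $L$ be the pullback to $E\cong\PP^{|I|-2}\times\PP^{|J|-2}$ of a very ample line bundle on $X^{\tor}$. If $L$ had degree zero on a factor of positive dimension, then $F$ would be constant on every copy of that factor, giving $\dim F(E)<\dim E$. So $L$ has positive degree on each such factor. It is therefore ample, and no curve in $E$ is contracted.

\smallskip
Consequently $F$ induces a finite morphism $\overline{\Phi}_{\w}\colon\Mbar/S_m\to X^{\tor}$ which makes the diagram commute. It is birational because the other three arrows are. As $X^{\tor}$ is normal, Zariski's Main Theorem shows that $\overline{\Phi}_{\w}$ is an isomorphism.
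\end{proof}

\section{An extension criterion}\label{sec:extension}

In this section $X=\Gamma\backslash\B$ is any ball quotient as in \S\ref{sec:ball}, and $\mathfrak{h}$ is the upper half-plane.

\begin{definition}
A holomorphic map $u\colon\Delta^*\to X$ is \emph{liftable} if there are a holomorphic map $g\colon\mathfrak{h}\to\B$ and an element $\gamma\in\Gamma$ such that, for all $\zeta\in\mathfrak{h}$, the point $g(\zeta)$ lies over $u(e^{2\pi\ii\zeta})$ and $g(\zeta+1)=\gamma g(\zeta)$.
\end{definition}

\begin{lemma}\label{extension}
Let $V$ be a complex manifold, let $v_0\in V$, and let $f\colon V\times\Delta^*\to X$ be holomorphic. Assume that
\begin{enumerate}
\item $f(v,\cdot)$ is liftable for all $v$ in a dense subset $V^\circ\subseteq V$;
\item $f(v_0,t)$ converges to a point $y\in X^{\tor}\setminus X$ as $t\to0$.
\end{enumerate}
Then $f$ extends to a holomorphic map from a neighborhood of $(v_0,0)$ to $X^{\tor}$.
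\end{lemma}

\begin{proof}
Use the notation of \S\ref{sec:ball} for the cusp $c=\varphi(y)$. Choose $\tilde y\in\Omega$ with $\kappa(\tilde y)=y$, and let $k$ be the order of its stabilizer $\Lambda_{\tilde y}$. Let $K\subseteq\Omega$ be a closed Euclidean ball centered at $\tilde y$, so small that $\kappa(K)$ lies in an affine open subset of $X^{\tor}$. We will show that $f$ takes values in $\kappa(K)$ near $(v_0,0)$.

\smallskip
\textbf{Step 1: the boundary circles.} By proper discontinuity, $\tilde y$ has an open neighborhood $W\subseteq K$ which is preserved by $\Lambda_{\tilde y}$ and is disjoint from $\lambda W$ for all other $\lambda\in\Lambda$. Put $\widetilde W=\theta^{-1}(W)\subseteq H$. The preimage of $\kappa(W)\cap X$ in $\B$ is the union of the $\Gamma$-translates of $\widetilde W$. For $\gamma\in\Gamma$ we have
\begin{equation}\label{translates}
\gamma\widetilde W\cap\widetilde W\neq\emptyset
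\quad\Longrightarrow\quad
\gamma\widetilde W=\widetilde W\ \text{ and }\ \gamma^k\in Z.
\end{equation}
Indeed, in this case $\gamma H$ meets $H$, so $\gamma\in\Gamma_c$, and the class of $\gamma$ in $\Lambda$ lies in $\Lambda_{\tilde y}$ by the choice of $W$.

The set $\kappa(W)$ is an open neighborhood of $y$. By (2), there is $r\in(0,1)$ with $f(v_0,t)\in\kappa(W)$ for $|t|=r$. Since the circle is compact, $v_0$ has an open neighborhood $V'$ such that
\begin{equation}\label{circle}
f(v,t)\in\kappa(W)\qquad\text{for } v\in V',\ |t|=r.
\end{equation}

\smallskip
\textbf{Step 2: the discs.} Fix $v\in V'\cap V^\circ$, and let $(g,\gamma)$ be a lift of $f(v,\cdot)$. Let $\ell\subseteq\mathfrak{h}$ be the horizontal line over the circle $|t|=r$. By \eqref{circle} and \eqref{translates}, the connected set $g(\ell)$ lies in a single translate of $\widetilde W$. After translating $g$ and conjugating $\gamma$, we may assume that $g(\ell)\subseteq\widetilde W$. Since $\gamma g(\ell)=g(\ell)$, \eqref{translates} gives $\gamma^k\in Z$. Hence $\theta\circ g$ has period $k$, and we can write
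\[
\theta(g(\zeta))=h(s)=(q(s),z(s)),\qquad s=e^{2\pi\ii\zeta/k},
\]
with $h\colon\Delta^*\to\C^d$ holomorphic. Because $g$ takes values in $\B$,
\[
0<|q(s)|<e^{-2\pi\|z(s)\|^2}\leq1.
\]
So $q$ extends holomorphically to $\Delta$, with finite order of vanishing at $0$. The same inequality then gives $\|z(s)\|^2=O(\log(1/|s|))$ as $s\to0$. Thus $sz(s)\to0$, and $z$ extends as well.

Now $h\colon\Delta\to\C^d$ is holomorphic and maps the circle $|s|^k=r$ into $W\subseteq K$. By the maximum principle for $\|h-\tilde y\|^2$, it maps the whole disc $|s|^k\leq r$ into $K$. Since $\theta^{-1}(K)\subseteq H$, we conclude that
\[
f(v,s^k)=\kappa(h(s))\in\kappa(K)\qquad\text{for }0<|s|^k\leq r.
\]

\smallskip
\textbf{Step 3: the extension.} The set $\kappa(K)$ is compact, $f$ is continuous, and $V'\cap V^\circ$ is dense in $V'$. Therefore $f(v,t)\in\kappa(K)$ for all $v\in V'$ and $0<|t|<r$. Embed the affine open set containing $\kappa(K)$ as a closed subvariety of some $\C^N$. The coordinates of $f$ are then bounded holomorphic functions on $V'\times\{0<|t|<r\}$. They extend across $t=0$ by Riemann's extension theorem, and by continuity the extended map still takes values in $\kappa(K)\subseteq X^{\tor}$.
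\end{proof}

\end{document}
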